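\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\biboptions{sort&compress}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newcommand{\R}{\mathbb R}

\begin{document}

\begin{frontmatter}

\title{A short construction of separated solutions for a critical competitive system in domains with shrinking holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Gao, Guo and Zhang: for $N\ge5$ and any
fixed $\beta<0$, the critical competitive system in a bounded domain with two
shrinking holes has a nonnegative solution whose components concentrate at
different holes, each vanishing near the hole of the other. The original proof
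glues a nonlinear outer problem to two inner problems, and it needs the dead
cores in order to carry out the reduction. We reduce the problem in the energy
space by one convex minimization, of the kind used by Ceresa Dussel, Medina and
Pistoia for weak coupling. The Euler equation of the minimizer shows, without
any pointwise information on the correction, that the coupling is negligible in
all the reduced equations. The dead cores are obtained afterwards from a radial
barrier.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec1}

When two components repel each other in a domain with two small holes, one
expects that each can concentrate at a hole of its own. We study such states for
the critical system
\begin{equation}\label{system}
\begin{cases}
-\Delta u_1=\mu_1|u_1|^{2^*-2}u_1+\beta|u_1|^{\frac{2^*}2-2}u_1|u_2|^{\frac{2^*}2}
&\text{in }\Omega_\varepsilon,\\[1mm]
-\Delta u_2=\mu_2|u_2|^{2^*-2}u_2+\beta|u_2|^{\frac{2^*}2-2}u_2|u_1|^{\frac{2^*}2}
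&\text{in }\Omega_\varepsilon,\\[1mm]
u_1=u_2=0&\text{on }\partial\Omega_\varepsilon.
\end{cases}
\end{equation}
Here $N\ge5$, $2^*=2N/(N-2)$, $\mu_1,\mu_2>0$ and $\beta<0$. The domain
\[
\Omega_\varepsilon=\Omega\setminus
\bigl(\overline{B_{r_1\varepsilon}(a_1)}\cup\overline{B_{r_2\varepsilon}(a_2)}\bigr)
\]
is obtained from a smooth bounded domain $\Omega\subset\R^N$ by removing small
balls around two distinct points $a_1,a_2\in\Omega$, with $r_1,r_2>0$ fixed.

For the scalar critical equation, the existence of a positive solution in a
domain with a small hole goes back to Coron \cite{Coron}; see \cite{BC} for
domains with nontrivial topology and \cite{GMP} for concentrating solutions.
Pistoia and Soave \cite{PS} constructed solutions of systems like \eqref{system}
for $N=3,4$, and Pistoia, Soave and Tavares \cite{PST} found towers of bubbles at
one hole for $N=4$. In these dimensions the coupling is smooth enough for the
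usual Lyapunov--Schmidt reduction.

For $N\ge5$ the exponent $\frac{2^*}2-1$ is less than one, and the coupling cannot
be linearized where just one component vanishes. Guo and Zhang \cite{GZ1,GZ2} and
Gao, Guo and Zhang \cite{GGZ1} developed an inner--outer method for couplings of
this type. It rests on the formation of dead cores, a phenomenon studied in
general by Tavares, Verzini and Yu \cite{TVY}. With this method Gao, Guo and Zhang
\cite{GGZ} recently constructed separated solutions of \eqref{system}. Our purpose
is to prove their theorem without the inner--outer decomposition.

To state it, we recall the bubbles
\[
U_{\delta,\xi}(x)=\alpha_N\Bigl(\frac{\delta}{\delta^2+|x-\xi|^2}\Bigr)^{\frac{N-2}2},
\qquad \alpha_N=(N(N-2))^{\frac{N-2}4},
\]
which solve $-\Delta U=U^{2^*-1}$ in $\R^N$. We write $P_\varepsilon$ for the
orthogonal projection of $D^{1,2}(\R^N)$ onto $H_0^1(\Omega_\varepsilon)$. For
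$a\in\Omega$, let $H(\cdot,a)>0$ be the harmonic function in $\Omega$ with boundary
values $|x-a|^{2-N}$, and put
\[
d_i^0=\Bigl(\frac{r_i^{N-2}}{H(a_i,a_i)}\Bigr)^{\frac1{2(N-2)}},\qquad i=1,2.
\]

\begin{Thm}\label{thm1}
Under the above assumptions there are $\varepsilon_0,c_1,C>0$ with the following
property. For every $\varepsilon\in(0,\varepsilon_0)$, system \eqref{system} has a
solution with nonnegative and nontrivial components
\[
u_{i,\varepsilon}=\mu_i^{-\frac1{2^*-2}}
P_\varepsilon U_{\delta_{i,\varepsilon},\xi_{i,\varepsilon}}+\Phi_{i,\varepsilon},
\qquad \delta_{i,\varepsilon}=d_{i,\varepsilon}\sqrt\varepsilon,\quad
\xi_{i,\varepsilon}=a_i+\delta_{i,\varepsilon}\tau_{i,\varepsilon},
\]
where $d_{i,\varepsilon}\to d_i^0$ and $\tau_{i,\varepsilon}\to0$ as
$\varepsilon\to0$, and
\begin{equation}\label{rate}
\|\Phi_{1,\varepsilon}\|_{H_0^1(\Omega_\varepsilon)}
+\|\Phi_{2,\varepsilon}\|_{H_0^1(\Omega_\varepsilon)}
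\le C\varepsilon^{\frac N4}|\log\varepsilon|^{\frac12}.
\end{equation}
Furthermore,
\[
u_{1,\varepsilon}=0\ \text{ in }B_{c_1\varepsilon^{1/(N-2)}}(a_2)\cap\Omega_\varepsilon,
\qquad
u_{2,\varepsilon}=0\ \text{ in }B_{c_1\varepsilon^{1/(N-2)}}(a_1)\cap\Omega_\varepsilon.
\]
\end{Thm}

This contains \cite[Theorem~1.1]{GGZ}, where the bound in \eqref{rate} is
$O(\varepsilon^{(N-2\theta)/4})$ for each fixed $\theta\in(0,\frac{N-4}{N-2})$.

The proof has three steps. First, the energy is strongly convex near the ansatz
in the directions orthogonal to the bubbles and their derivatives, and we obtain
the correction by minimizing it. Second, we choose the amplitudes, scales and
centers by the Poincar\'e--Miranda theorem. Third, we show that the solution so
obtained has dead cores. Thus we need no outer problem, no matching, and no
inversion of a linearized operator.

The first two steps follow a scheme of Bahri \cite{Bahri} and Rey \cite{Rey},
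which Ceresa Dussel, Medina and Pistoia \cite{CMP} adapted to the sublinear
coupling in order to construct entire solutions as $\beta\to0^-$. The truncation
by positive parts, the one-sided monotonicity estimate for the coupling, and the
use of a merely continuous correction all appear in \cite{CMP}. There convexity
comes from the smallness of $|\beta|$, and the coupling is estimated in the dual
norm as part of the error. Here $\beta$ is fixed, and convexity comes from the
small overlap of the two bubbles. More seriously, the dual norm is no longer
adequate. The scale and position equations have size $\varepsilon^{(N-2)/2}$, while
the coupling term of the ansatz has dual norm of order $\varepsilon$, whose square
is negligible only for $N=5$.

We use instead that the coupling \emph{energy} is nonnegative, and that it is
$O(\varepsilon^{N/2}|\log\varepsilon|)$ at the ansatz. Comparing energies gives
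\eqref{rate}. Testing the Euler equation with the correction itself then bounds
the contribution of the coupling to every reduced equation by
$O(\varepsilon^{N/2}|\log\varepsilon|)$; see \eqref{key}. This is the key point,
since it makes the dead cores unnecessary for existence. What is left of the
reduced equations is scalar, and is computed by dominated convergence.

The third step has the same outline as \cite[Lemma~4.6]{GGZ} and uses a barrier of
the classical type found in \cite[Proposition~3.1]{TVY}, but it is applied only to
the final solution. No result of \cite{GGZ,CMP,TVY} is assumed. Besides the
maximum principle and the inequalities of Sobolev and Kato, we quote three
classical results: the spectral gap of the bubble, the Poincar\'e--Miranda theorem,
and the local boundedness of subsolutions.

Section~\ref{sec2} rescales the problem, and Section~\ref{sec3} contains the
estimates for projected bubbles. The three steps occupy Sections~\ref{sec4},
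\ref{sec5} and \ref{sec6}. Two standard estimates for subsolutions are recalled in
the appendix.

\section{The rescaled problem}\label{sec2}

Throughout, $\{i,j\}=\{1,2\}$, $t_+=\max\{t,0\}$, and
\[
p=2^*-1,\qquad s=\frac{2^*}2,\qquad m=\frac{N-2}2,\qquad
h=\sqrt\varepsilon,\qquad \eta=h^{\frac N2}|\log h|^{\frac12}.
\]
Then $p=2s-1$. Since $N\ge5$, we have $1<s<2$ and
\begin{equation}\label{orders}
\eta^2=o(h^{N-2}),\qquad h^{N-2}=o(\eta).
\end{equation}
Put $D=h^{-1}\Omega_\varepsilon$, $\widetilde a_i=a_i/h$ and
$\varrho_i(y)=|y-\widetilde a_i|$. With $\nu_i=\mu_i^{-1/(p-1)}$, the substitution
\begin{equation}\label{scaling}
u_i(x)=\nu_ih^{-m}v_i(x/h)
\end{equation}
turns \eqref{system}, for nonnegative functions, into
\begin{equation}\label{rescaled}
-\Delta v_i=(v_i)_+^p-b_i(v_i)_+^{s-1}(v_j)_+^s\ \text{ in }D,
\qquad v_i\in H_0^1(D),
\end{equation}
where $b_i=|\beta|\nu_i^{s-2}\nu_j^s>0$. Testing with the negative part of $v_i$
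shows that every solution of \eqref{rescaled} is nonnegative.

We denote by $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ the Dirichlet inner product
and norm on $H_0^1(D)$ and on $H_0^1(D)^2$, and by $\|\cdot\|_q$ the norm of
$L^q(D)$. Functions in $H_0^1(D)$ are extended by zero. The solutions of
\eqref{rescaled} are the critical points of the $C^1$ functional $J=J_0+Q$, where
\begin{gather*}
J_0(v)=\frac{I(v_1)}{b_1}+\frac{I(v_2)}{b_2},\qquad
I(u)=\frac12\|u\|^2-\frac1{p+1}\int_Du_+^{p+1},\\
Q(v)=\frac1s\int_D(v_1)_+^s(v_2)_+^s .
\end{gather*}
Let $P$ be the orthogonal projection of $D^{1,2}(\R^N)$ onto $H_0^1(D)$. For
$t_i\in\R$, $d_i>0$ and $\zeta_i\in\R^N$, set
\[
U_i=U_{d_i,\widetilde a_i+\zeta_i},\qquad W_i=PU_i,\qquad
V_i=(1+t_i)W_i,\qquad V=(V_1,V_2).
\]

\begin{Thm}\label{thm2}
There are $c_1,C>0$ such that, for all small $\varepsilon$, problem
\eqref{rescaled} has a solution $v_i=W_i+w_i$, $i=1,2$, with $\|w_i\|\le C\eta$ and
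with $(d_i,\zeta_i)\to(d_i^0,0)$ as $\varepsilon\to0$. Both components are
nontrivial, and $v_i=0$ in $B_R(\widetilde a_j)\cap D$, where
$R=c_1h^{-\frac{N-4}{N-2}}$.
\end{Thm}

Theorem~\ref{thm1} follows from this by \eqref{scaling}, with
$\tau_{i,\varepsilon}=\zeta_i/d_i$. Indeed, the scaling preserves the Dirichlet
norm up to the factor $\nu_i$, and $hR=c_1\varepsilon^{1/(N-2)}$.

\section{Preliminaries}\label{sec3}

\subsection{Notation and the spectral gap}

Let $\kappa=(N-2)|\mathbb S^{N-1}|$. The scales and centers will be determined by
\[
\Psi_i(d,\zeta)=\frac\kappa2\Bigl[\alpha_N^2H(a_i,a_i)\,d^{N-2}
+r_i^{N-2}U_{d,\zeta}(0)^2\Bigr].
\]
We write $\partial_0$ for the derivative in $d$ and $\partial_k$, $1\le k\le N$, for
the derivative in the $k$-th coordinate of $\zeta$. For $k\ge1$,
$\partial_k\Psi_i$ is a negative multiple of that coordinate. Also,
$\partial_0\Psi_i(d,0)$ is a positive multiple of
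$H(a_i,a_i)d^{2N-4}-r_i^{N-2}$. Hence $(d_i^0,0)$ is the only critical point of
$\Psi_i$, and $\partial_0^2\Psi_i(d_i^0,0)>0$. As $\Psi_i$ is even in $\zeta$, Taylor's
formula allows us to fix a small $\gamma\in(0,\min_id_i^0)$ such that
\begin{equation}\label{sign}
\pm\,\partial_0\Psi_i(d_i^0\pm\gamma,\zeta)>0
\qquad\text{for all }\zeta\in[-\gamma,\gamma]^N .
\end{equation}
The parameters $\lambda=(t_i,d_i,\zeta_i)_{i=1,2}$ range over the box
\[
\mathcal P=\bigl\{\lambda:\ |t_i|\le\eta,\ |d_i-d_i^0|\le\gamma,\
\zeta_i\in[-\gamma,\gamma]^N\bigr\}.
\]
From now on $\varepsilon$ is small, constants do not depend on $\varepsilon$, and
all estimates are uniform on $\mathcal P$.

Put $\psi_i^k=\partial_kU_i$ and $Z_i^k=P\psi_i^k$ for $0\le k\le N$. With
$x=y-\widetilde a_i-\zeta_i$,
\begin{equation}\label{psi}
\psi_i^0=\frac m{d_i}\,\frac{|x|^2-d_i^2}{|x|^2+d_i^2}\,U_i,\qquad
\psi_i^k=\frac{2m\,x_k}{|x|^2+d_i^2}\,U_i\quad(k\ge1),\qquad
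-\Delta\psi_i^k=pU_i^{p-1}\psi_i^k .
\end{equation}
Let $E_i$ be the orthogonal complement of $W_i,Z_i^0,\dots,Z_i^N$ in $H_0^1(D)$, and
let $E=E_1\times E_2$. These $N+2$ functions are linearly independent, because by
\eqref{psi} their Laplacians are.

The spectral gap inequality \cite[Appendix~D]{Rey} (see also \cite{BE}) states that
\begin{equation}\label{gap}
\int_{\R^N}|\nabla z|^2-p\int_{\R^N}U_i^{p-1}z^2\ge\frac4{N+4}\int_{\R^N}|\nabla z|^2
\end{equation}
for every $z\in D^{1,2}(\R^N)$ orthogonal to $U_i,\psi_i^0,\dots,\psi_i^N$. By the
definition of $P$, it applies to every $z\in E_i$.

\subsection{Projection estimates}

The function $\Pi_i=U_i-W_i$ is harmonic in $D$ and equals $U_i$ on $\partial D$.
Since $|\psi_i^k|\le CU_i$, the maximum principle gives
\begin{equation}\label{mp}
0<W_i\le U_i,\qquad |Z_i^k|\le CW_i,\qquad |\psi_i^k-Z_i^k|\le C\Pi_i
\qquad\text{in }D.
\end{equation}
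The next expansion is standard; compare \cite[Lemma~3.1]{GMP} and
\cite[Lemma~B.1]{GGZ}.

\begin{Lem}\label{lem:proj}
In $D$ we have
\begin{equation}\label{expansion}
\frac{\Pi_i}{h^{N-2}}=\alpha_Nd_i^mH(hy,a_i)
+\frac{r_i^{N-2}U_{d_i,\zeta_i}(0)}{\varrho_i^{N-2}}
+O\Bigl(h+\frac h{\varrho_i^{N-2}}+\frac{h^{N-2}}{\varrho_j^{N-2}}\Bigr).
\end{equation}
In particular,
\begin{equation}\label{Pi}
\Pi_i\le Ch^{N-2}(1+\varrho_i^{2-N}).
\end{equation}
\end{Lem}

\begin{proof}
All terms, including those inside $O(\cdot)$, are harmonic, so it suffices to check
\eqref{expansion} on $\partial D$, where $\Pi_i=U_i$. On $h^{-1}\partial\Omega$, the
left side equals the first term up to $O(h)$, and the second term is $O(h^{N-2})$.
On $\{\varrho_i=r_ih\}$, the left side equals the second term up to $O(h^{3-N})$,
and the first term is $O(1)$. On $\{\varrho_j=r_jh\}$, the left side and both terms
are $O(1)$. Finally, \eqref{Pi} follows because $\varrho_j\ge r_jh$ in $D$.
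\end{proof}

Since $\|W_i\|^2=\int_DU_i^pW_i$, it follows from \eqref{Pi} that $\|W_i\|\ge c>0$.

\begin{Lem}\label{lem:error}
We have
\begin{equation}\label{error}
\|U_i^{p-1}\Pi_i\|_{\frac{2N}{N+2}}\le Ch^{\frac N2},
\qquad\qquad \int_D(U_1U_2)^s\le C\eta^2 .
\end{equation}
\end{Lem}

\begin{proof}
Recall that $U_i\le C(1+\varrho_i)^{2-N}$. As $\Pi_i\le U_i$ and $s/2<1$, \eqref{Pi}
gives
\[
U_i^{p-1}\Pi_i\le U_i^{p-\frac s2}\Pi_i^{\frac s2}
\le Ch^{\frac N2}\varrho_i^{-\frac N2}(1+\varrho_i)^{-2},
\]
and $\varrho_i^{-N/2}(1+\varrho_i)^{-2}\in L^{2N/(N+2)}(\R^N)$. Next, at each point of
$D$ both $\varrho_1,\varrho_2$ are at most $C/h$, and one of them is at least $c/h$.
Therefore
\[
\int_D(U_1U_2)^s\le Ch^N\int_{|x|\le C/h}(1+|x|)^{-N}\,dx\le Ch^N|\log h|.
\qedhere
\]
\end{proof}

\section{The projected problem}\label{sec4}

For $\sigma>0$ let $\mathcal B=\{\phi\in E:\|\phi\|\le\sigma\}$.

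\begin{Lem}\label{lem:convex}
There are $\sigma,c>0$ such that, for $F=J_0$ and for $F=J$,
\begin{equation}\label{monotone}
\bigl(F'(V+\phi)-F'(V+\bar\phi)\bigr)(\phi-\bar\phi)\ge c\|\phi-\bar\phi\|^2
\qquad\text{for all }\phi,\bar\phi\in\mathcal B.
\end{equation}
\end{Lem}

\begin{proof}
Put $v=V+\phi$, $\bar v=V+\bar\phi$ and $z=\phi-\bar\phi$. Then $|v_i|$ and
$|\bar v_i|$ are at most $G_i=(1+\eta)U_i+|\phi_i|+|\bar\phi_i|$. Since $s-1<1$,
\[
\|G_i^{s-1}-U_i^{s-1}\|_N\le\|G_i-U_i\|_{2^*}^{s-1}\le C(\sigma+\eta)^{s-1}.
\]
Now $p-1=2(s-1)$ and $(s-1)N/2=s$. By H\"older's inequality and \eqref{error},
\begin{equation}\label{small}
\|G_i^{p-1}-U_i^{p-1}\|_{N/2}+\|(G_1G_2)^{s-1}\|_{N/2}
\le\vartheta:=C(\sigma+\eta)^{s-1}+C\eta^{4/N}.
\end{equation}
The mean value theorem, \eqref{gap} and Sobolev's inequality give
\[
\bigl(I'(v_i)-I'(\bar v_i)\bigr)z_i\ge\|z_i\|^2-p\int_DG_i^{p-1}z_i^2
\ge\Bigl(\frac4{N+4}-C\vartheta\Bigr)\|z_i\|^2 .
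\]
For the coupling we write
\begin{multline*}
\bigl[(v_i)_+^{s-1}(v_j)_+^s-(\bar v_i)_+^{s-1}(\bar v_j)_+^s\bigr]z_i\\
=\bigl[(v_i)_+^{s-1}-(\bar v_i)_+^{s-1}\bigr]z_i\,(v_j)_+^s
+(\bar v_i)_+^{s-1}\bigl[(v_j)_+^s-(\bar v_j)_+^s\bigr]z_i .
\end{multline*}
The first term on the right, which is the non-Lipschitz one, is nonnegative. The
second is at least $-s(G_1G_2)^{s-1}|z_1z_2|$. Hence
$(Q'(v)-Q'(\bar v))z\ge-C\vartheta\|z\|^2$ by \eqref{small}. It remains to take
$\sigma$ and $\varepsilon$ small.
\end{proof}

We fix this $\sigma$. The functional $\phi\mapsto J(V+\phi)$ is continuous and
strictly convex on the closed ball $\mathcal B$, so it has a unique minimizer
$\phi=\phi_\lambda$ there.

\begin{Prop}\label{prop:min}
Let $v=V+\phi_\lambda$. Then $\|\phi_\lambda\|\le C\eta$, the derivative $J'(v)$
vanishes on $E$, and
\begin{equation}\label{key}
\int_D(v_1)_+^{s-1}(v_2)_+^s\,V_1+\int_D(v_2)_+^{s-1}(v_1)_+^s\,V_2\le C\eta^2 .
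\end{equation}
For fixed $\varepsilon$, the map $\lambda\mapsto\phi_\lambda$ is continuous from
$\mathcal P$ to $H_0^1(D)^2$.
\end{Prop}

\begin{proof}
Since $0\le U_i^p-W_i^p\le pU_i^{p-1}\Pi_i$ and $|t_i|\le\eta$, \eqref{error} gives
\begin{equation}\label{residual}
|I'(V_i)\phi_i|=\Bigl|\int_D\bigl[(1+t_i)U_i^p-(1+t_i)^pW_i^p\bigr]\phi_i\Bigr|
\le C\eta\|\phi_i\|,
\end{equation}
and also $Q(V)\le C\eta^2$. By \eqref{monotone},
$J_0(v)\ge J_0(V)+J_0'(V)\phi+\frac c2\|\phi\|^2$. Thus $J(v)\le J(V)$ implies
\[
\frac c2\|\phi\|^2+Q(v)\le C\eta\|\phi\|+C\eta^2 .
\]
As $Q\ge0$, we obtain $\|\phi\|\le C\eta$ and $Q(v)\le C\eta^2$. In particular
$\|\phi\|<\sigma$, so $J'(v)$ vanishes on $E$.

The left side of \eqref{key} is $Q'(v)V$. Using $V=v-\phi$, the homogeneity of $Q$
and $J'(v)\phi=0$, we find
\[
Q'(v)V=Q'(v)v-Q'(v)\phi=2s\,Q(v)+J_0'(v)\phi .
\]
Since $t\mapsto t_+^p$ is nondecreasing,
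$I'(v_i)\phi_i\le I'(V_i)\phi_i+\|\phi_i\|^2\le C\eta^2$ by \eqref{residual}. This
proves \eqref{key}.

Finally, the functions $W_i,Z_i^k$ are linearly independent and depend continuously
on $\lambda$. Hence $V=V_\lambda$ and the orthogonal projection $\pi_\lambda$ onto $E$
are norm continuous in $\lambda$. Let $\lambda'\to\lambda$, and apply
\eqref{monotone} at $\lambda'$ to $\phi_{\lambda'}$ and
$\bar\phi=\pi_{\lambda'}\phi_\lambda$. Then $\bar\phi\to\phi_\lambda$, and
\[
c\|\phi_{\lambda'}-\bar\phi\|\le\|\pi_{\lambda'}\nabla J(V_{\lambda'}+\bar\phi)\|
\longrightarrow\|\pi_\lambda\nabla J(V_\lambda+\phi_\lambda)\|=0. \qedhere
\]
\end{proof}

\section{Finite-dimensional reduction}\label{sec5}

Write $v=V+\phi_\lambda$ as $v_i=W_i+w_i$. Then $w_i=t_iW_i+\phi_i$, so
$\|w_i\|\le C\eta$. For $Z\in\{W_i,Z_i^0,\dots,Z_i^N\}$ define
\[
\mathcal C_i(Z)=I'(v_i)Z+b_i\int_D(v_i)_+^{s-1}(v_j)_+^sZ .
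\]
By Proposition~\ref{prop:min}, these $2(N+2)$ numbers are continuous functions of
$\lambda\in\mathcal P$, and $v$ solves \eqref{rescaled} if they all vanish. We first
compute their main terms.

\begin{Lem}\label{lem:main}
We have $\int_D(U_i^p-W_i^p)W_i=O(h^{N-2})$ and, for $0\le k\le N$,
\[
\int_D(U_i^p-W_i^p)Z_i^k=h^{N-2}\bigl(\partial_k\Psi_i(d_i,\zeta_i)+o(1)\bigr).
\]
\end{Lem}

\begin{proof}
Use the variable $x=y-\widetilde a_i$. By \eqref{mp} and \eqref{Pi}, both integrands
are bounded in absolute value by
\[
CU_i^p\Pi_i\le Ch^{N-2}(1+|x|)^{-N-2}(1+|x|^{2-N}),
\]
which is $h^{N-2}$ times a fixed integrable function. This proves the first claim.

For the second, by compactness it suffices to consider sequences with $h\to0$ and
$(d_i,\zeta_i)\to(d,\zeta)$. Put $U=U_{d,\zeta}$. For each $x\ne0$, \eqref{expansion}
and \eqref{mp} give
\[
h^{2-N}\Pi_i\to\alpha_Nd^mH(a_i,a_i)+r_i^{N-2}U(0)|x|^{2-N},\qquad
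Z_i^k\to\partial_kU .
\]
By dominated convergence, $h^{2-N}\int_D(U_i^p-W_i^p)Z_i^k$ tends to
\[
\alpha_Nd^mH(a_i,a_i)\,\partial_k\!\int_{\R^N}U^p
+r_i^{N-2}U(0)\,\partial_k\!\int_{\R^N}U^p|x|^{2-N}.
\]
Since $-\Delta U=U^p$, the divergence theorem and Newton's formula give
$\int U^p=\kappa\alpha_Nd^m$ and $\int U^p|x|^{2-N}=\kappa U(0)$. So the limit is
$\partial_k\Psi_i(d,\zeta)$.
\end{proof}

\begin{Lem}\label{lem:reduced}
For $0\le k\le N$,
\[
\mathcal C_i(W_i)=-(p-1)\|W_i\|^2t_i+o(\eta),\qquad
\mathcal C_i(Z_i^k)=h^{N-2}\bigl(\partial_k\Psi_i(d_i,\zeta_i)+o(1)\bigr).
\]
\end{Lem}

\begin{proof}
Let $Z=P\psi$, where either $\psi=U_i$ and $\ell=1$, or $\psi=\psi_i^k$ and $\ell=p$.
In both cases $-\Delta Z=\ell U_i^{p-1}\psi$ and $|Z|\le CW_i\le CV_i$. By
\eqref{key}, the coupling term in $\mathcal C_i(Z)$ is $O(\eta^2)$.

We now drop the index $i$ and put $\mathcal N=(W+w)_+^p-W^p-pW^{p-1}w$. Since
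$\langle w,Z\rangle=\ell\int_DU^{p-1}\psi w$,
\begin{equation}\label{split}
\begin{aligned}
I'(W+w)Z={}&\int_D(U^p-W^p)Z+\Bigl(1-\frac p\ell\Bigr)\langle w,Z\rangle\\
&+p\int_D(U^{p-1}\psi-W^{p-1}Z)w-\int_D\mathcal NZ .
\end{aligned}
\end{equation}
By \eqref{mp} and $(U^{p-1}-W^{p-1})W\le U^p-W^p$,
\[
|U^{p-1}\psi-W^{p-1}Z|\le U^{p-1}|\psi-Z|+C(U^p-W^p)\le CU^{p-1}\Pi .
\]
So the third term in \eqref{split} is $O(\eta^2)$ by \eqref{error}. Next,
$|\mathcal N|\le CW^{p-2}w^2$ where $|w|\le W/2$, and $|\mathcal N|\le C|w|^p$
elsewhere. Hence $|\mathcal NZ|\le C(U^{p-1}w^2+|w|^{p+1})$, and the last term is
$O(\eta^2)$ too. The second term vanishes if $\ell=p$, and equals
$-(p-1)t\|W\|^2$ if $Z=W$. Lemma~\ref{lem:main} and \eqref{orders} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}: existence]
The Poincar\'e--Miranda theorem \cite{Miranda} says that a continuous map from a box
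in $\R^n$ to $\R^n$ has a zero if, for each $l$, its $l$-th component is positive on
one of the two faces normal to the $l$-th axis and negative on the other. Pair
$\mathcal C_i(W_i)$ with $t_i$, $\mathcal C_i(Z_i^0)$ with $d_i$, and
$\mathcal C_i(Z_i^k)$ with the $k$-th coordinate of $\zeta_i$. By
Lemma~\ref{lem:reduced}, the sign conditions on $\partial\mathcal P$ follow, for
small $\varepsilon$, from $\|W_i\|\ge c$, from \eqref{sign}, and from the sign of
$\partial_k\Psi_i$, respectively. Thus $v$ solves \eqref{rescaled} for some
$\lambda\in\mathcal P$.

At this $\lambda$ we have $\nabla\Psi_i(d_i,\zeta_i)=o(1)$, and therefore
$(d_i,\zeta_i)\to(d_i^0,0)$. Both components are nontrivial, because $\|W_i\|\ge c$
and $\|w_i\|\le C\eta$.
\end{proof}

\section{Dead-core formation}\label{sec6}

\begin{proof}[Proof of Theorem~\ref{thm2}: dead cores]
Let $v$ be the solution just found, and recall that $v_1,v_2\ge0$. By symmetry it
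suffices to treat $v_1$. We write $B_r=B_r(\widetilde a_2)$. The constant $c_1$ is
chosen in Step~3. Whatever its value,
\[
R^{N-2}=c_1^{N-2}h^{4-N},\qquad R\to\infty,\qquad hR\to0 .
\]

\emph{Step 1: an upper bound for $v_1$.} The zero extension of $v_1$ satisfies
$-\Delta v_1\le v_1^p$ weakly in $\R^N$. To see this, test the equation with
$\varphi\min\{nv_1,1\}$, where $0\le\varphi\in C_c^\infty(\R^N)$, and let
$n\to\infty$. Put $R_0=|a_1-a_2|/(8h)$. In $B_{4R_0}$ we have $W_1\le Ch^{N-2}$, so
\[
\|v_1\|_{L^{2^*}(B_{4R_0})}\le Ch^{N-2}R_0^m+C\eta\le Ch^m .
\]
Lemma~\ref{lemA2} now gives, with $C_0$ independent of $c_1$,
\begin{equation}\label{upper}
v_1\le M:=C_0h^{N-2}\qquad\text{in }B_{R_0}.
\end{equation}

\emph{Step 2: a lower bound for $v_2$.} For small $\varepsilon$, the annulus
$A=B_{3R}\setminus\overline{B_{R/2}}$ lies in $D\cap B_{R_0}$. In $A$ we have
$U_2\ge cR^{2-N}$ and, by \eqref{Pi}, $\Pi_2=o(R^{2-N})$. Hence $W_2\ge2L$ in $A$,
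where $L=c_0R^{2-N}$ and $c_0>0$ is independent of $c_1$. The function
$g=(2L-v_2)_+$ satisfies $g\le|w_2|$ in $A$. By Kato's inequality and \eqref{upper},
\[
-\Delta g\le\mathbf 1_{\{v_2<2L\}}\Delta v_2\le b_2M^s(2L)^{s-1}\qquad\text{in }A.
\]
Apply Lemma~\ref{lemA1} with $a=0$ on the balls of radius $R/2$ centered in
$B_{2R}\setminus B_R$. For fixed $c_1$ we obtain
\[
\sup_{B_{2R}\setminus B_R}\frac gL\le C\bigl(R^m\eta+R^2M^sL^{s-2}\bigr)
=O\bigl(h^2|\log h|^{\frac12}+h^4\bigr).
\]
Thus $v_2\ge L$ in $B_{2R}\setminus B_R$ for small $\varepsilon$. Since $p=2s-1$ and
$M/L=O(h^2)$, it follows that
\begin{equation}\label{absorb}
-\Delta v_1=(v_1^s-b_1v_2^s)\,v_1^{s-1}\le-\tfrac12b_1L^sv_1^{s-1}
\qquad\text{in }B_{2R}\setminus B_R .
\end{equation}

\emph{Step 3: the barrier.} Let $\omega=2/(2-s)>2$ and
$\bar v=M(\varrho_2/R-1)_+^{\omega}$. This function is $C^2$, vanishes in $B_R$ and
equals $M$ on $\partial B_{2R}$. As $\omega-2=\omega(s-1)$,
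\[
\Delta\bar v\le\omega(\omega+N-2)M^{2-s}R^{-2}\,\bar v^{s-1}\qquad\text{in }B_{2R}.
\]
Now $M^{2-s}R^{-2}L^{-s}=C_0^{2-s}c_0^{-s}c_1^{N-2}$. We can therefore fix $c_1>0$,
independently of $\varepsilon$, so that
$\Delta\bar v\le\frac12b_1L^s\bar v^{s-1}$ in $B_{2R}$.

Let $z=(v_1-\bar v)_+$ in $B_{2R}$ and $z=0$ elsewhere. By \eqref{upper} and
$z\le v_1$, this function belongs to $H_0^1(B_{2R})$ and to $H_0^1(D)$. In
$B_{2R}\setminus B_R$, \eqref{absorb} gives $(-\Delta v_1+\Delta\bar v)z\le0$. In
$B_R$ we have $\bar v=0$ and $z=v_1$. Hence, by Poincar\'e's inequality,
\[
\int|\nabla z|^2=\int_D(-\Delta v_1+\Delta\bar v)z\le\int_{B_R}z^{p+1}
\le CM^{p-1}R^2\int|\nabla z|^2 .
\]
Since $M^{p-1}R^2=O(h^4R^2)\to0$, we conclude that $z=0$. So $v_1=0$ in $B_R$.
This completes the proof of Theorem~\ref{thm2}, and with it that of
Theorem~\ref{thm1}.
\end{proof}

\appendix
\renewcommand{\theThm}{A.\arabic{Thm}}
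\section{Basic estimates for subsolutions}

Here $B_r$ denotes a ball of radius $r$ with an arbitrary fixed center. The first
lemma is the De Giorgi--Moser local boundedness theorem \cite[Theorem~4.1]{HL},
after scaling.

\begin{Lem}\label{lemA1}
Let $q>N/2$ and $r^{2-N/q}\|a\|_{L^q(B_{2r})}\le\Lambda$, and let $K\ge0$ be a
constant. If $0\le u\in H^1(B_{2r})$ satisfies $-\Delta u\le au+K$ weakly, then
\[
\sup_{B_r}u\le C(N,q,\Lambda)\bigl(r^{-m}\|u\|_{L^{2^*}(B_{2r})}+r^2K\bigr).
\]
\end{Lem}

The second is its well-known consequence for the critical equation. We include the
proof, which is the argument of Brezis and Kato \cite{BK}.

\begin{Lem}\label{lemA2}
There are $\sigma_0,C>0$, depending only on $N$, with the following property. If
$0\le u\in H^1(B_{4r})$ satisfies $-\Delta u\le u^p$ weakly and
$\|u\|_{L^{2^*}(B_{4r})}\le\sigma_0$, then
$\sup_{B_r}u\le Cr^{-m}\|u\|_{L^{2^*}(B_{4r})}$.
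\end{Lem}

\begin{proof}
By scaling we may take $r=1$. Choose $\chi\in C_c^\infty(B_4)$ with $\chi=1$ in
$B_2$, and put $T=\min\{u,n\}^{s-1}$. We have
$\nabla u\cdot\nabla(uT^2)\ge T^2|\nabla u|^2$ and $|\nabla(uT)|\le sT|\nabla u|$.
Testing with $\chi^2uT^2$ and using the inequalities of Sobolev and H\"older, we get
\[
\|\chi uT\|_{L^{2^*}}^2\le C\int|\nabla\chi|^2u^{2s}+C\int u^{p-1}(\chi uT)^2
\le C\sigma_0^{2^*}+C\sigma_0^{p-1}\|\chi uT\|_{L^{2^*}}^2 ,
\]
with $C$ independent of $n$. For small $\sigma_0$ the last term can be absorbed.
Letting $n\to\infty$ bounds $u^s$ in $L^{2^*}(B_2)$, and hence $a=u^{p-1}$ in
$L^{sN/2}(B_2)$. Since $s>1$, Lemma~\ref{lemA1} applies with $K=0$.
\end{proof}

\end{document}
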